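# Dimension reduction for time-dependent rods in the bending regime and the failure of Kirchhoff's equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the zero-thickness limit of three-dimensional nonlinear elastodynamics for a rod whose energy allows finite bending. Limits of general weak solutions satisfy Kirchhoff's balance laws with one additional term: fast longitudinal vibrations raise the bending stiffness by a non-negative function. We then show that, in the plane, this term leaves no local equation of motion at all. Every smooth planar inextensible motion with non-vanishing curvature is, locally in space and time, a limit of exact classical solutions without body forces or lateral tractions.

## 1. Introduction

This paper concerns the motion of a thin elastic rod of aspect ratio $h$ in the bending regime, where the energy is of order $h^4$ and rotations are of order one. The classical model for such motions is Kirchhoff's system for an inextensible rod. We ask whether it follows from the three-dimensional equations and the energy bound, as it does in statics. The answer is negative, and we identify the missing term.

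In statics, Mora and Müller obtained Kirchhoff's functional as a $\Gamma$-limit [13], using the rigidity estimate of [9]. They also proved that equilibria with energy of order $h^4$ converge to equilibria of the rod [14]; see [15] for strips. A viscoelastic bending model without inertia is derived in [17]. The results with inertia that we know of concern small displacements: von Kármán plates [3, 4], linear beams [1, 2], and the von Kármán rods of Cianci and Schmidt [7]. The last paper is our starting point. It assumes that weak solutions exist, and its limit equations contain terms through which fast vibrations might act on the slow motion. It does not show that these terms can be non-zero.

A Kirchhoff rod is described by a midline $\gamma(t,s)$ and a frame $R(t,s)\in SO(3)$ with $\tau:=\gamma'=Re_1$. Let $k$ be the axial vector of $R^TR'$ and $\mathbb B$ the stiffness matrix. The equations are
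$$\ddot\gamma=n'+f,\qquad m'+\tau\times n=0,\qquad m=R\,\mathbb Bk, \tag{1.1}$$
where the contact force $n$ is a Lagrange multiplier; see [6] for the Cauchy problem without twist. In Theorem 2.1 we pass to the limit in weak solutions, with no preparation of the data and no regularity assumption on the limit. The balance of moments becomes
$$(m+\Theta\,\tau\times\tau')'+\tau\times n=0,$$
where $\Theta\ge0$ is the variance of the time-integrated contact force. If neither the velocities nor the frames oscillate in time, we recover (1.1).

Our main result, Theorem 2.3, shows that $\Theta$ does occur and can be prescribed almost at will. For every mirror-symmetric material and cross section, **every** smooth planar inextensible motion is, near each point of non-zero curvature, a limit of exact force-free solutions with energy $O(h^4)$. These solutions are constructed, not assumed. The theorem is local: the ends of the rod vibrate with vanishing amplitude, and this motion is part of the construction. We do not decide whether $\Theta\ne0$ can occur for a free ring or for ends held exactly at rest.

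The mechanism behind $\Theta$ is known in simpler models. Fast oscillations in strongly constrained systems produce an effective potential [18, 20, 5]. Drivas and Glukhovskiy [8] computed the corresponding limit system for a one-dimensional extensible thread, and the stiffening of beams by axial excitation is known in engineering [12].

The difficulty lies in obtaining exact three-dimensional solutions. Formally, bending waves of length $h^{1/2}$ are in parametric resonance with the longitudinal vibrations and grow like $e^{ct/h}$. One therefore cannot expect a stability estimate for the initial value problem. We prove instead that the linearized equation is *locally solvable* with bounds polynomial in $h^{-1}$. The proof combines duality, as in [11], with a dilation multiplier in the spirit of [16]. A Nash–Moser iteration, as in [19, 21], then corrects a two-scale expansion.

### Notations

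Points of the rod are $x=(s,x_2,x_3)$, and $\bar x:=(0,x_2,x_3)^T$. A dot denotes $\partial_t$ and a prime denotes $\partial_s$. We set $\nabla_S:=(\partial_{x_2},\partial_{x_3})$ and
$$\nabla_hy:=(y'\,|\,h^{-1}\nabla_Sy),\quad \operatorname{div}_SE:=\partial_{x_2}Ee_2+\partial_{x_3}Ee_3,\quad \operatorname{div}_hE:=E'e_1+h^{-1}\operatorname{div}_SE.$$
Further, $Jv:=e_3\times v$ and $I_r:=(-r,r)$. An integral without a domain extends over all space and time variables, and $\|\cdot\|$ is the corresponding $L^2$ norm.

## 2. Formulation of the problem

Let $S\subset\mathbb R^2$ be a bounded Lipschitz domain with $|S|=1$ and $\int_S\bar x=0$. Its outer normal is $\nu_S\in\{0\}\times\mathbb R^2$. The stored energy $W$ is $C^2$ near $SO(3)$ and satisfies
$$W(RF)=W(F)\ \text{ for } R\in SO(3),\qquad W(Id)=0,\qquad W(F)\ge c\operatorname{dist}^2(F,SO(3)). \tag{2.1}$$
With $\mathbb L:=D^2W(Id)$, the matrix $\mathbb LX=\mathbb L\operatorname{sym}X$ is symmetric and $\mathbb LX:X\ge c|\operatorname{sym}X|^2$.

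We rescale the rod $(0,L)\times hS$ to $\Omega:=(0,L)\times S$ and measure time in units of $h^{-1}$. For a body force $h^2f(t,s)$ and a free lateral boundary, the equations of motion become
$$\ddot y-h^{-2}\operatorname{div}_hDW(\nabla_hy)=f,\qquad DW(\nabla_hy)\nu_S=0\ \text{ for }(x_2,x_3)\in\partial S. \tag{2.2}$$

For $k\in\mathbb R^3$, let $\alpha_k\in H^1(S;\mathbb R^3)$ minimize the integral in
$$\mathbb Bk\cdot k:=\int_S\mathbb LH_k:H_k,\qquad H_k:=(k\times\bar x\,|\,\nabla_S\alpha_k). \tag{2.3}$$
With the normalization $\int_S\alpha_k=0$, $\int_S\alpha_k\cdot(e_1\times\bar x)=0$, the minimizer is unique and linear in $k$. This defines the symmetric positive definite matrix $\mathbb B$. We put $B:=\mathbb Be_3\cdot e_3$.

Young's modulus is $c_0^2:=\min\{\mathbb LX:X\mid X_{11}=1\}$. The minimum is attained at a constant matrix $H^0=(e_1|\nabla_S\alpha^0)$ with $\alpha^0$ linear, and $\mathbb LH^0=c_0^2e_1\otimes e_1$. We have
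$$\int_S\mathbb LH_k:(a\,|\,\nabla_S\alpha)=0\qquad\text{for all }a\in\mathbb R^3,\ \alpha\in H^1(S;\mathbb R^3). \tag{2.4}$$
For $a=0$ this is the Euler–Lagrange equation. Linear $\alpha$ and the symmetry of $\mathbb LH_k$ give the case $a_1=0$. The remaining case follows from $\int_S\mathbb LH_k:H^0=c_0^2\int_S(k\times\bar x)_1=0$.

For the first theorem only, we assume as in [7, 14] that $W$ is differentiable with
$$|DW(F)|\le C(1+|F|). \tag{2.5}$$
Let $f\in L^2((0,T)\times(0,L))$ and $g:=\int_0^sf$. A *weak solution* is a map $y^h\in H^1((0,T)\times\Omega)$ such that
$$\int\dot y^h\cdot\dot\varphi-h^{-2}DW(\nabla_hy^h):\nabla_h\varphi+f\cdot\varphi=0 \tag{2.6}$$
for all $\varphi\in H^1$ that vanish for $(t,s)$ near the boundary of $(0,T)\times(0,L)$. With $\gamma^h:=\int_Sy^h$, we assume that for a.e. $t$
$$\int_\Omega|y^h|^2+|\dot y^h|^2+h^{-2}W(\nabla_hy^h)\le C,\qquad|\gamma^h(t,L)-\gamma^h(t,0)|\le L_0<L. \tag{2.7}$$
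The second condition holds for rings and for clamped rods that are not pulled straight.

By geometric rigidity [9, 14], there are $R^h(t,\cdot)\in H^1(0,L;SO(3))$ with
$$\|\nabla_hy^h(t)-R^h(t)\|_{L^2(\Omega)}\le Ch,\qquad\|(R^h)'(t)\|_{L^2(0,L)}\le C. \tag{2.8}$$
Approximating $y^h$ by countably valued functions of $t$, we may take $R^h$ measurable in $t$. Let $k^h$ be the axial vector of $(R^h)^T(R^h)'$.

Set $n^h:=h^{-2}\int_SDW(\nabla_hy^h)e_1$. Then (2.6) gives $\ddot\gamma^h=(n^h+g)'$. Hence there is a unique $P^h\in H^1((0,T)\times(0,L))$ with
$$(P^h)'=\dot\gamma^h,\qquad\dot P^h=n^h+g,\qquad\int_0^LP^h(0,s)\,ds=0. \tag{2.9}$$

**Theorem 2.1.** *Assume (2.1) and (2.5), and let $y^h$ be weak solutions satisfying (2.7). Along a subsequence the following hold.*

1. *$y^h\to\gamma$ in $L^\infty(0,T;H^1(\Omega))$, where $\gamma\in L^\infty(0,T;H^2(0,L))\cap W^{1,\infty}(0,T;L^2(0,L))$ and $\tau:=\gamma'$ has unit length.*
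2. *$P^h\overset*\rightharpoonup P$ and $|P^h-P|^2\overset*\rightharpoonup\Theta\ge0$ in $L^\infty(0,T;H^1)$, and $R^h\mathbb Bk^h\overset*\rightharpoonup m$ in $L^\infty(0,T;L^2)$.*
3. *With $n:=\dot P-g$, we have in the sense of distributions*
$$\ddot\gamma=n'+f,\qquad(m+\Theta\,\tau\times\tau')'+\tau\times n=0. \tag{2.10}$$
4. *$\Theta=0$ if and only if $\dot\gamma^h\to\dot\gamma$ strongly in $L^2(0,T;H^{-1}(0,L))$.*

**Remark 2.2.** Since $\dot\tau=P''$, the product in (2.10) is defined by Leibniz' rule:
$$\tau\times\dot P:=\partial_t(\tau\times P)+(P\times P')'.$$
If $R^h\to R$ in measure, then $m=R\mathbb Bk$, and (2.10) with $\Theta=0$ is (1.1). If $\mathbb B=\operatorname{diag}(B_1,B,B)$, as for a round isotropic rod, no assumption on the frames is needed. The proof gives $R^he_1\to\tau$ uniformly, so that $m=B\tau\times\tau'+\mu\tau$ with a scalar $\mu$. The bending stiffness is then $B+\Theta$.

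For the main theorem we drop (2.5). With $M:=\operatorname{diag}(1,1,-1)$ we assume instead that
$$\begin{gathered}\partial S\text{ is smooth},\qquad S\text{ is invariant under }x_3\mapsto-x_3,\\ W\text{ is smooth near }SO(3),\qquad W(MFM)=W(F).\end{gathered} \tag{2.11}$$
The last identity holds for all isotropic materials. Only the values of $W$ near $SO(3)$ will matter.

**Theorem 2.3.** *Assume (2.1) and (2.11). Let $\gamma(t,s)$ be any smooth map from a neighbourhood of $(0,0)$ to $\mathbb R^2\times\{0\}$ with $|\gamma'|=1$ and $\gamma''(0,0)\ne0$. Then there are $T,L,C>0$ and, for all small $h$, solutions $y^h\in C^3([-T,T]\times[-L,L]\times\bar S)$ of (2.2) with $f=0$ such that*
$$|\dot y^h|\le C,\qquad\operatorname{dist}(\nabla_hy^h,SO(3))\le Ch,$$
*and, uniformly as $h\to0$,*
$$y^h\to\gamma,\qquad\nabla_hy^h\to(\gamma'\,|\,J\gamma'\,|\,e_3).$$
*The same $T$ and $L$ serve for all such motions that are close to $\gamma$ in a fixed $C^j$ norm.*

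**Remark 2.4.** (a) Let $\gamma$ be the clothoid at rest with tangent angle $\phi=s+s^2/2$. Then (1.1) would give $n'=0$ and $B+J\tau\cdot n=0$. This is impossible, because $1,\cos\phi,\sin\phi$ are linearly independent. So (1.1) fails for this limit, and $\Theta\ne0$.

(b) A limit is not determined by its initial and boundary values. Take a circular arc at rest and add a small bump $\varphi(s)$ to its angle. Keeping both ends in place imposes two conditions on $\varphi$, whose linearization $\varphi\mapsto\int\varphi J\tau\,ds$ is onto. Hence there is a smooth non-constant curve $\varphi_\sigma$ of admissible bumps with $\varphi_0=0$. Let $\sigma$ be a small bump function of $t$. The resulting arc starts to move without any force and comes to rest again. By Theorem 2.3, both this motion and the arc at rest are limits on the same rectangle.

## 3. Compactness and approximation results

We first prove Theorem 2.1 and then construct approximate solutions with a prescribed limit.

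*Proof of Theorem 2.1.*

*Step 1: convergence of the midline.* Write $y^h=\gamma^h+hz^h$ with $z^h=R^h(\bar x+h\beta^h)$, and set
$$G^h:=h^{-1}\big((R^h)^T\nabla_hy^h-Id\big),\qquad E^h:=h^{-1}DW(Id+hG^h).$$
Then $DW(\nabla_hy^h)=hR^hE^h$. By (2.5), (2.8) and Poincaré's inequality on $S$, the fields $G^h$, $E^h$, $\beta^h$ and $h^{-1}((\gamma^h)'-R^he_1)$ are bounded in $L^\infty(0,T;L^2)$.

The Arzelà–Ascoli theorem gives $\gamma^h\to\gamma$ in $C([0,T];L^2)$ along a subsequence. Thus $R^he_1$ converges in $L^\infty(0,T;H^{-1})$ and is bounded in $L^\infty(0,T;H^1)$. By interpolation it converges uniformly to $\tau$, and $\tau$ is continuous. This proves (1). By (2.7), no $\tau(t,\cdot)$ is constant, so
$$\int_0^L|\tau(t,s)\times v|^2ds\ge c|v|^2\qquad\text{for }t\in[0,T],\ v\in\mathbb R^3. \tag{3.1}$$

*Step 2: angular momentum.* Test (2.6) with $\omega\times(y^h-\gamma^h)$, where $\omega(t,s)$ is smooth and compactly supported. Since $DW(F)F^T$ is symmetric, we obtain
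$$\dot l^h=(m^h)'+(\gamma^h)'\times n^h,\qquad l^h:=h\int_Sz^h\times\dot y^h,\qquad m^h:=\int_Sz^h\times R^hE^he_1.$$
In $L^\infty(0,T;L^1)$, the moment $m^h$ is bounded and $l^h\to0$. For $H^1$ maps one has, by density,
$$\gamma'\times\dot P=\partial_t(\gamma'\times P)-(\dot\gamma\times P)'+\dot\gamma\times P'.$$
Therefore (2.9) yields
$$\partial_t\big((\gamma^h)'\times P^h-l^h\big)+\big(m^h+P^h\times(P^h)'\big)'=(\gamma^h)'\times g. \tag{3.2}$$

*Step 3: bound on $P^h$.* Let $p^h(t)$ be the mean of $P^h(t,\cdot)$. Then $P^h-p^h$ is bounded in $L^\infty(0,T;H^1)$. Given $t_0$, choose $\omega_i\in C_c^\infty(0,L)$ close in $L^2$ to $\tau(t_0)\times e_i$, and put
$$X_i^h:=\int_0^L\omega_i\cdot\big((\gamma^h)'\times P^h-l^h\big)\,ds.$$
Then $X^h=A^hp^h+O(1)$. By (3.1), the matrices $A^h(t)$ are uniformly invertible for small $h$ and $t$ near $t_0$. By (3.2),
$$|\dot X^h|\le C\big(1+|X^h|+\|g(t)\|_{L^2}\big)$$
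for these $t$. Since $p^h(0)=0$, Gronwall's lemma on finitely many intervals bounds $p^h$. This gives (2).

*Step 4: the defect.* By (3.2), $(\gamma^h)'\times P^h-l^h$ is precompact in $C([0,T];H^{-2})$. It differs from $\tau\times P^h$ by $o(1)$ in $L^\infty(0,T;L^1)$, and $\tau\times P^h$ is bounded in $L^\infty(0,T;H^1)$. Hence $\tau\times P^h\to\tau\times P$ uniformly. We can therefore write
$$P^h-P=\psi^h\tau+r^h,\qquad r^h\to0\text{ uniformly}, \tag{3.3}$$
with $\psi^h$ scalar and $\psi^h,r^h$ bounded in $L^\infty(0,T;H^1)$. In $(P^h-P)\times(P^h-P)'$, every term containing $r^h$ tends to zero in distributions; for $\psi^h\tau\times(r^h)'$ one integrates by parts. What remains is $(\psi^h)^2\tau\times\tau'$. Thus
$$P^h\times(P^h)'\rightharpoonup P\times P'+\Theta\,\tau\times\tau'.$$

If $\Theta=0$, then $P^h\to P$ in $L^2$, and so $\dot\gamma^h\to\dot\gamma$ in $L^2(0,T;H^{-1})$. Conversely, the latter convergence makes $P^h-p^h$ converge in $L^2$. By (3.3) and (3.1), $p^h$ then converges in $L^2$ as well. This proves (4).

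*Step 5: the moment.* To obtain (3) from (3.2), it remains to show that $m^h-R^h\mathbb Bk^h\to0$ in distributions. The frames may oscillate in time. However, $\dot z^h=O(h^{-1})$ and $z^h-R^h\bar x=O(h)$ in $L^\infty(0,T;L^2)$, so that
$$\|R^h(t)-R^h(\tilde t)\|_{L^2}\le C\big(h+|t-\tilde t|/h\big).$$
Let $\tilde R^h$ be the mollification of $R^h$ in time at scale $h^{3/2}$. Locally in time, $\|\tilde R^h-R^h\|_{L^2}\le Ch^{1/2}$ and $h^2|\partial_t\tilde R^h|\le Ch^{1/2}$.

For $\omega$ as in Step 2 put $\xi:=(\tilde R^h)^T\omega$. Testing (2.6) with $h^2\tilde R^h\alpha_\xi$ gives $\int E^h:(0|\nabla_S\alpha_\xi)\to0$. Moreover, $|E^h-\mathbb LG^h|$ is bounded in $L^2$ and tends to zero in measure, hence weakly. Consequently
$$\int\omega\cdot m^h=\int E^he_1\cdot(\xi\times\bar x)+o(1)=\int G^h:\mathbb LH_\xi+o(1).$$
For some $a^h=a^h(t,s)$ we have
$$G^h=\big(a^h+k^h\times\bar x+h(R^h)^T(R^h\beta^h)'\,\big|\,\nabla_S\beta^h\big).$$
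The term with the factor $h$ contributes $O(h)$ after an integration by parts in $s$. By (2.3) and (2.4), the other terms contribute $\int\mathbb Bk^h\cdot\xi=\int\omega\cdot R^h\mathbb Bk^h+o(1)$. ∎

From now on we assume (2.11). Longitudinal vibrations will depend on a fast time $\theta\in\mathbb T:=\mathbb R/(8\pi/c_0)\mathbb Z$, and $\langle\cdot\rangle$ denotes the mean over $\theta$. The next lemma prescribes their mean square.

**Lemma 3.1.** *Let $r\ge4$ be an integer. There is a real analytic map $(V,\Theta)\mapsto\psi$ from a neighbourhood of $(0,1)$ in $C^{2r}(\bar I_4)^2$ to $C^{r-2}(\bar I_4\times\mathbb T)$ such that*
$$\psi_{\theta\theta}=c_0^2(\psi''-V\psi),\qquad\langle\psi\rangle=0,\qquad\langle\psi^2\rangle=\Theta.$$

*Proof.* For $j\ge1$ let $\chi_j''=(V-j^2/16)\chi_j$ with $\chi_j(0)=1$ and $\chi_j'(0)=ij/4$. Duhamel's formula and differentiation of the equation give
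$$\|\chi_j-e^{ijs/4}\|_{C^l}\le Cj^{l-1}\qquad(0\le l\le2r).$$
The function $Y=|\chi_j|^2$ is thus bounded in $C^1$. It solves
$$Y'''+\tfrac{j^2}4Y'=4VY'+2V'Y,\qquad Y'(0)=0,\qquad Y''(0)=2V(0).$$
The same argument now gives $|Y'|\le C/j$ and $\|Y\|_{C^{2r}}\le Cj^{2r-2}$.

For $\lambda\in\mathbb R$ and $z\in\ell^2(\mathbb C)$ set
$$\psi:=\sqrt2\operatorname{Re}\sum_{j\ge1}j^{-r}(z_j\chi_j+\lambda\bar\chi_j)e^{ic_0j\theta/4}.$$
This is a $C^{r-2}$ solution of zero mean, and
$$\langle\psi^2\rangle=\Phi(V,\lambda,z):=\sum_{j\ge1}j^{-2r}\big[(\lambda^2+|z_j|^2)|\chi_j|^2+2\lambda\operatorname{Re}(z_j\chi_j^2)\big].$$
The Fourier series $2\lambda\sum j^{-2r}\operatorname{Re}(z_je^{ijs/2})$ belongs to $H^{2r}(I_4)$. After it is subtracted, the series for $\Phi$ converges absolutely in $C^{2r}$. The bounds persist for complex $V$, if $\bar\chi_j$ is read as the solution with conjugate Cauchy data. Hence $\psi$ and $\Phi$ depend analytically on $(V,\lambda,z)$, the latter with values in $H^{2r}(I_4)$.

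Choose $\lambda_0>0$ with $\Phi(0,\lambda_0,0)=1$. At this point the derivative of $\Phi$ in $(\lambda,z)$ is onto, because every element of $H^{2r}(I_4)$ has a $4\pi$-periodic $H^{2r}$ extension. The analytic implicit function theorem concludes the proof. ∎

For a planar motion $\gamma$ we write
$$\gamma'=\tau=e^{\phi J}e_1,\qquad\nu:=J\tau,\qquad\kappa:=\phi',\qquad\Pi:=\int_0^s\dot\gamma.$$
A *$(K,\varepsilon)$-profile* consists of such a motion on $\bar I_4^2$ and a function $\psi(t,s,\theta)$ with $\langle\psi\rangle=0$ such that
$$\psi_{\theta\theta}=c_0^2(\psi''-\kappa^2\psi),\qquad\Pi''=\dot\tau,\qquad\big((B+\langle\psi^2\rangle)\kappa\big)'+\nu\cdot\dot\Pi=0. \tag{3.4}$$
In addition, we require that $\phi,\Pi,\psi$ have $C^K$ norm at most $\varepsilon$ and are analytic functions of $t\in\bar I_4$ with values in $C^K$.

**Lemma 3.2.** *Let $\gamma$ be as in Theorem 2.3, with $\phi(0,0)=0$. Given $K\ge2$ and $\varepsilon>0$, for all small $\ell>0$ the motion $\gamma_\ell(t,s):=\ell^{-1}\gamma(\ell^2t,\ell s)$ is a limit in $C^1(\bar I_4^2)$ of motions belonging to $(K,\varepsilon)$-profiles.*

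*Proof.* Let $\kappa_0\ne0$ be the curvature of $\gamma$ at the origin. The quantities belonging to $\gamma_\ell$ satisfy, in every $C^j(\bar I_4^2)$,
$$\phi=O(\ell),\qquad\kappa=\ell\kappa_0(1+O(\ell)),\qquad\Pi=O(\ell),\qquad\dot\Pi=O(\ell^3).$$
Define $\Theta$ by
$$(B+\Theta)\kappa=(B+\ell^{1/2})\ell\kappa_0-\int_0^s\nu\cdot\dot\Pi.$$
Then $\ell^{-1/2}\Theta=1+O(\ell^{1/2})$. At each $t$, apply Lemma 3.1 with $r=K+2$ to $(\kappa^2,\ell^{-1/2}\Theta)$, and multiply the result by $\ell^{1/4}$. This gives a solution of (3.4) with $\|\psi\|_{C^K}=O(\ell^{1/4})$.

Fix $\ell$ so that all three norms are below $\varepsilon/2$. This involves only $\kappa_0$ and finitely many derivatives of $\gamma$. Now approximate $\phi$ and $\gamma_\ell(\cdot,0)$ by polynomials in a sufficiently high $C^j$ norm, and repeat the construction. The resulting profiles are analytic in $t$. ∎

We call a vector field *symmetric* if $u(t,Mx)=Mu(t,x)$, and we set
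$$\mathcal N(y):=\big(\ddot y-h^{-2}\operatorname{div}_hDW(\nabla_hy),\ h^{-3}DW(\nabla_hy)\nu_S|_{\partial S}\big).$$

**Proposition 3.3.** *For every $N\ge100$ there is $K$ with the following property. Given a $(K,\varepsilon)$-profile with $\varepsilon\le1$, motion $\gamma$ and angle $\phi_0$, there are symmetric maps $y_a$ on $\bar I_4^2\times\bar S$ such that, for small $h$:*

(a) *$\nabla_hy_a=R(Id+hG)$ with $R=e^{\phi J}$ and $\phi=\phi(t,s)$. Moreover, $y_a\to\gamma$ and $\phi\to\phi_0$ uniformly.*

(b) *With $E:=h^{-1}DW(Id+hG)$, there are functions $p,\tilde p$ of $(t,s)$ such that*
$$h^{-1}\int_SJE:J(Id+hG)=\dot p+\tilde p. \tag{3.5}$$
*The functions $\dot y_a,\phi,\dot\phi,G,p,\tilde p$ and their derivatives up to order two with respect to $h\partial_t,\partial_s,\nabla_S$ are bounded by $C\varepsilon$, where $C$ depends only on $W$ and $S$.*

(c) *$\|\mathcal N(y_a)\|_{C^N}\le h^N$, and $\|y_a\|_{C^j}\le h^{-j-1}$ for $j\le N$.*

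*Proof.* We first work with formal power series in $h$ whose coefficients also depend on $\theta$. Put $\mathcal D:=\partial_\theta+h\partial_t$. For scalar unknowns $\phi(t,s,\theta)$ and $a(t,s,\theta)$, let $R=e^{\phi J}$, $\tau=Re_1$, $\nu=Re_2$, $\kappa=\phi'$, and
$$y=\Gamma+hz,\qquad\Gamma'=(1+ha)\tau,\qquad z=R(\bar x+h\beta),\qquad\int_S\beta=0.$$
Then $\nabla_hy=R(Id+hG)$ with
$$G=\big((a-x_2\kappa)e_1+h(\beta'+\kappa J\beta)\,\big|\,\nabla_S\beta\big).$$
With $\mathsf n:=R\int_SEe_1$, problem (2.2) splits into $\mathcal D^2\Gamma=h\mathsf n'$ and
$$\operatorname{div}_SE=hR^T\big[\mathcal D^2z-(REe_1-\mathsf n)'\big],\qquad E\nu_S=0. \tag{3.6}$$

*Step 1: elimination of $\beta$.* Regard $a$ and $\phi$ as given. At order $h^j$, (3.6) is a Neumann problem on $S$ for the operator $\beta_j\mapsto\operatorname{div}_S\mathbb L(0|\nabla_S\beta_j)$. Its data are symmetric and are determined by the lower orders.

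The only symmetric elements of the kernel are constants, and the right-hand side of (3.6) has zero mean over $S$. So there is a unique symmetric solution $\beta_j$ of zero mean. It is a polynomial in $a$ and in derivatives of $a$ and $\phi$, with coefficients in $C^\infty(\bar S)$. At leading order $G=aH^0+\kappa H_{e_3}$. Hence, by (2.3) and (2.4),
$$\tau\cdot\mathsf n=c_0^2a+O(h),\qquad\mathsf m:=\int_SJz\cdot REe_1=B\kappa+O(h).$$
Testing (3.6) with $R^TJz$ and using the symmetry of $DW(F)F^T$ gives
$$(1+ha)\,\nu\cdot\mathsf n=h\,\mathcal D\!\int_SJz\cdot\mathcal Dz-h\,\mathsf m',\qquad\text{where }Jz\cdot\mathcal Dz=x_2^2\,\mathcal D\phi+O(h).$$

*Step 2: the one-dimensional system.* Following (2.9), we look for $P=p\tau+q\nu$ with
$$\mathcal D\big((1+ha)\tau\big)=hP'',\qquad\mathcal DP=\mathsf n. \tag{3.7}$$
The normal component of the first equation is $(1+ha)\mathcal D\phi=h\nu\cdot P''$. Inserting it into the second equation and using Step 1, we see that (3.7) is equivalent to a system of the form
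$$\begin{aligned}\mathcal D\phi&=h\,\nu\cdot P''+O(h^2),&\qquad\mathcal Dq&=-h(p\,\nu\cdot P''+B\kappa')+O(h^2),\\ p_\theta&=c_0^2a+O(h),&a_\theta&=\tau\cdot P''+O(h).\end{aligned} \tag{3.8}$$
The remainders are power series in $h$ whose coefficients are differential polynomials in $X:=(\phi,q,p,a)$.

Replace each equation in the first line by its part of zero $\theta$-mean and by $h^{-1}$ times its mean. The system becomes $\mathcal F_0(X)=h\mathcal F_1(h,X)$, where $\mathcal F_0(X)=0$ stands for
$$\phi_\theta=q_\theta=0,\quad\partial_t\langle\phi\rangle=\langle\nu\cdot P''\rangle,\quad\partial_t\langle q\rangle=-\langle p\,\nu\cdot P''+B\kappa'\rangle,\quad p_\theta=c_0^2a,\quad a_\theta=\tau\cdot P''.$$
The first two components of $\mathcal F_1$ have zero mean.

For $\phi$ and $q$ independent of $\theta$, write $P=\Pi+\psi\tau$ with $\Pi=\langle P\rangle$, and eliminate $a$. We have
$$\tau\cdot(\psi\tau)''=\psi''-\kappa^2\psi,\qquad\psi\,\nu\cdot(\psi\tau)''=(\kappa\psi^2)',\qquad\nu\cdot\dot\Pi=\dot q+\langle p\rangle\dot\phi.$$
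So the remaining equations are an invertible linear combination of (3.4). The given profile therefore provides a solution $X_0$ of $\mathcal F_0(X_0)=0$.

*Step 3: higher orders.* The coefficient $X_j$ must solve an equation $D\mathcal F_0(X_0)X_j=$ known terms. We find the oscillating parts of $\phi_j$ and $q_j$ by integration in $\theta$, and we eliminate $a_j$. We are left with the linearization of (3.4):
$$\begin{aligned}\hat\psi''-\kappa^2\hat\psi-c_0^{-2}\hat\psi_{\theta\theta}&=2\kappa\psi\hat\phi'+g_1,\qquad\langle g_1\rangle=0,\\ \hat\Pi''&=\partial_t(\hat\phi\nu)+g_2,\\ \big((B+\langle\psi^2\rangle)\hat\phi'+2\kappa\langle\psi\hat\psi\rangle\big)'&=\hat\phi\,\tau\cdot\dot\Pi-\nu\cdot\partial_t\hat\Pi+g_3.\end{aligned}$$
By induction, all data are holomorphic in $t$ on a complex neighbourhood $\mathcal O$ of $\bar I_4$ on which $B+\langle\psi^2\rangle\ne0$.

We solve this system as an evolution in $s$, with zero Cauchy data at $s=0$. The first equation is a wave equation in which $t$ is a parameter. By d'Alembert's formula and Gronwall's lemma, $\sup_\theta|\hat\psi|$ is bounded by a constant times the integral from $0$ to $s$ of the supremum in $\theta$ of the right-hand side. Also $\langle\hat\psi\rangle=0$. Integrating the other two equations, we arrive at
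$$\hat\phi'=\mathcal T_1\hat\phi'+\mathcal T_2\hat\phi'+g.$$
Here $\mathcal T_1$ acts pointwise in $t$ and is dominated by one integration from $0$ to $s$. The operator $\mathcal T_2$ contains four such integrations and two $t$-derivatives.

Apply to $g$ a product of $i$ factors $\mathcal T_1$ and $l$ factors $\mathcal T_2$. By Cauchy's estimate, the result is bounded, locally uniformly in $\mathcal O$, by
$$C^{i+l+1}\frac{(2l)!}{(i+4l)!}\le\frac{C^{i+l+1}}{(i+l)!}.$$
So the Neumann series converges to a solution that is holomorphic on $\mathcal O$. Both operators gain one $s$-derivative, as far as the regularity of the coefficients allows. Each order therefore costs a number of derivatives that depends only on $j$, and any prescribed order is reached if $K$ is large enough.

*Step 4: conclusion.* Truncate all series at a sufficiently high order and substitute $\theta=t/h$, so that $\mathcal D$ becomes $h\partial_t$. Define
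$$\Gamma(t,s):=\gamma(0,0)+\int_0^tP'(\cdot,0)+\int_0^s(1+ha)\tau,\qquad y_a:=\Gamma+hz.$$
By (3.7), $\dot\Gamma=P'$ and $h^2\ddot\Gamma=h\mathsf n'$, up to errors of arbitrarily high order. Since each $t$-derivative costs at most a factor $h^{-1}$, we obtain (c). As $P'=\dot\gamma+(\psi\tau)'+O(h)$ and $\langle\psi\rangle=0$, we also obtain (a).

The left-hand side of (3.5) equals $h^{-1}\int_S(E_{11}+E_{22})+\int_SJE:JG$. We use (3.7) for $E_{11}$, and we test (3.6) with $x_2e_2$ for $E_{22}$. Up to errors of high order, this gives
$$h^{-1}\int_SE_{11}=\dot p-q\dot\phi,\qquad h^{-1}\int_SE_{22}=\nu\cdot\int_Sx_2\big[(REe_1)'-\mathcal D^2z\big].$$
Here $\mathcal D^2z=O(h)$ and $\dot\phi=\nu\cdot P''+O(h)$, by (3.8). Thus each function listed in (b) is, up to $O(h)$, a fixed smooth expression in finitely many derivatives of $\phi_0,\Pi,\psi$ that vanishes when these vanish. This form is preserved by $h\partial_t$, $\partial_s$ and $\nabla_S$, and (b) follows. ∎

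## 4. Proof of the main theorem

Throughout this section, $y_a$ is given by Proposition 3.3 and all vector fields are symmetric. Put $\mathbb A:=D^2W(\nabla_hy_a)$. By (b) and frame indifference,
$$|\mathbb A-\mathbb L|+|\nabla_{t,x}\mathbb A|+h|\ddot{\mathbb A}|\le C\varepsilon,\qquad\mathbb A[RX,RX]\ge c|\operatorname{sym}X|^2-C\varepsilon|X|^2. \tag{4.1}$$
The linearization of (2.2) is described by the form
$$\mathfrak a(u,v):=\int h^{-2}\mathbb A[\nabla_hu,\nabla_hv]-\dot u\cdot\dot v.$$
The central estimate says that a solution of the linearized problem cannot be nearly confined to a space-time box.

**Proposition 4.1.** *There is $\varepsilon_0=\varepsilon_0(W,S)>0$ such that the following holds for $\varepsilon\le\varepsilon_0$ and small $h$. If $u\in H^4$ has compact support in $I_3^2\times\bar S$, then*
$$\|u\|_{H^1}\le\frac C\varepsilon[u],\qquad[u]:=\sup\big\{\mathfrak a(u,\partial_t^i\partial_s^jv):\ i+j\le3,\ v\in C^\infty,\ \|v\|_{H^1}\le1\big\}.$$

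*Proof.* By density we may assume that $u$ is smooth. All constants depend only on $W$ and $S$.

*Step 1: rod variables.* We use a decomposition of the type introduced in [10]:
$$u=\rho+hR(\vartheta J\bar x+hb),\qquad\rho'=R(\vartheta e_2+h\sigma), \tag{4.2}$$
where $\rho,\vartheta,\sigma$ depend only on $(t,s)$. It is unique if we require $\int_Sb=0$ and $\int_Sx_2b_1=0$. Let $U:=(\vartheta,\sigma,b)$, and let $\|U\|$ be the $L^2$ norm of the list $(\vartheta,\vartheta',\sigma,b,hb',\nabla_Sb)$. With
$$\mathcal H(U):=(\sigma-x_2\vartheta'e_1+hb'\,|\,\nabla_Sb)$$
we compute
$$R^T\nabla_hu=\vartheta J+h\mathcal H(U)+h\kappa(hJb-x_2\vartheta e_2)\otimes e_1. \tag{4.3}$$
In particular, $\|u\|+\|\nabla_hu\|\le C\|U\|$. We also have
$$h\|U\|\le C\|\operatorname{sym}R^T\nabla_hu\|,\qquad\|\nabla_hu\|^2\le C\big(\|U\|\|u\|+h^2\|U\|^2\big). \tag{4.4}$$
The first inequality follows from (4.3) and Lemma A.1, as $\kappa=O(\varepsilon)$. For the second, integrate by parts in $\|\vartheta\|^2=\int\vartheta(\nu\cdot\rho'-h\sigma_2)$.

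Frame indifference gives $D^2W(F)[JF,X]=JDW(F):X$. We use this with $F=Id+hG$, writing $\vartheta J=\vartheta JF-h\vartheta JG$ in (4.3). Together with (3.5), it yields
$$\mathfrak a(u,u^*)=\int\mathbb L\mathcal H(U):\mathcal H(U^*)+\int\dot p\,\vartheta\vartheta^*-\int\dot u\cdot\dot u^*+\mathfrak r(U,U^*) \tag{4.5}$$
for every field $u^*$ of the form (4.2), normalized or not. Here $\mathfrak r$ is the integral of a symmetric bilinear form in the two lists. Its coefficients and their $s$-derivatives are $O(\varepsilon)$.

Let $\Lambda:=s\partial_s+\frac12$, which is skew-adjoint. We use the five test functions
$$v_1=h^4\partial_t(t\ddot u),\qquad v_2=-h^2u'',\qquad v_3=h^2\vartheta'R\alpha_{e_3},$$
$$v_4=\Lambda u-\rho-s\kappa Ju+\int_0^s(s\kappa)'J\rho,\qquad v_5=u.$$
Set $\mathcal E:=\|U\|^2+\|\dot u\|^2$, so that $\|u\|_{H^1}^2\le C\mathcal E$. Each $v_i$ is a sum of $(t,s)$-derivatives, of order at most three, of fields with $H^1$ norm at most $C\|u\|_{H^1}$. Hence $|\mathfrak a(u,v_i)|\le C[u]\mathcal E^{1/2}$. It therefore suffices to prove that
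$$|\mathfrak a(u,v_i)|\le\varepsilon\mathcal E\quad(i=1,\dots,5) \tag{4.6}$$
implies $\mathcal E=0$. Assume (4.6), and put $\eta:=\varepsilon^{1/4}$.

*Step 2: high temporal frequencies.* Integration by parts in $t$ gives
$$2\mathfrak a(u,v_1)=\|h^2\ddot u\|^2+h^2\int(\mathbb A+3t\dot{\mathbb A})[\nabla_h\dot u,\nabla_h\dot u]+2h^2\int\partial_t(t\dot{\mathbb A})[\nabla_hu,\nabla_h\dot u].$$
Let $Y:=h\|\operatorname{sym}R^T\nabla_h\dot u\|$ and $Z:=h\|\nabla_h\dot u\|$. By (4.1) and (4.6),
$$\|h^2\ddot u\|^2+Y^2\le C\varepsilon(Z^2+\mathcal E).$$
On the other hand, (4.4) applied to $\dot u$ gives $Z^2\le C(Y\|\dot u\|+Y^2)$. For small $\varepsilon$ it follows that $Y^2\le C\varepsilon\mathcal E$ and $Z\le C\eta\mathcal E^{1/2}$. With Poincaré's inequality on $S$,
$$\|h^2\ddot u\|+\|h\dot u'\|+\|\dot u-\dot\rho\|\le C\eta\,\mathcal E^{1/2}. \tag{4.7}$$

*Step 3: high spatial frequencies.* We have
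$$\mathfrak a(u,v_2)=\int\mathbb A[\nabla_hu',\nabla_hu']+\int\mathbb A'[\nabla_hu,\nabla_hu']-\|h\dot u'\|^2.$$
By (4.3), $R^T\nabla_hu'$ differs from $\vartheta'J+\mathcal H(hU')$ by $O(\varepsilon)\|U\|$ in $L^2$. Lemma A.1, (4.1) and (4.7) then give $\|hU'\|^2\le C\eta^2\mathcal E+C\varepsilon\|hU'\|^2$. In particular,
$$\|h\vartheta''\|+\|hb'\|\le C\eta\,\mathcal E^{1/2}. \tag{4.8}$$

*Step 4: the oscillating tension.* The coefficient $\dot p$ in (4.5) is of order $\varepsilon/h$. Nevertheless,
$$\Big|\int\dot\pi\,\vartheta^2\Big|\le C\varepsilon\mathcal E\qquad\text{for }\pi=p\text{ and }\pi=sp'. \tag{4.9}$$
Indeed, $|\pi|+|\pi'|+h|\dot\pi|\le C\varepsilon$ and $\nu\cdot\rho'=\vartheta+h\sigma_2$. Up to errors $O(\varepsilon)\mathcal E$, we therefore have
$$\int\dot\pi\vartheta^2=\int\dot\pi(\nu\cdot\rho')^2=-2\int\pi(\vartheta+h\sigma_2)\,\nu\cdot\dot\rho'=2\int(\pi\vartheta\nu)'\cdot\dot\rho-2\int\pi\sigma_2\,\nu\cdot h\dot\rho'.$$
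Both terms on the right are $O(\varepsilon)\mathcal E$, the second by (4.7).

*Step 5: the bending moment.* Let $\Sigma:=\mathbb L\mathcal H(U)$. The field $v_3$ corresponds to the triple $(0,0,\vartheta'\alpha_{e_3})$. Its kinetic term is $\int\ddot u\cdot v_3$. So (4.5)–(4.8) give
$$\int\vartheta'\,\Sigma:(0|\nabla_S\alpha_{e_3})=O(\eta)\mathcal E.$$
Using (2.3), (2.4) and (4.8), we deduce
$$-\int x_2\vartheta'\Sigma_{11}=\int\vartheta'\,\mathcal H(U):\mathbb LH_{e_3}+O(\eta)\mathcal E=B\|\vartheta'\|^2+O(\eta)\mathcal E. \tag{4.10}$$

*Step 6: the dilation identity.* Since $R\Lambda R^T=\Lambda-s\kappa J$, the field $v_4$ corresponds to the triple $\Lambda U$. Moreover,
$$\mathcal H(\Lambda U)=\Lambda\mathcal H(U)+(hb'-x_2\vartheta'e_1)\otimes e_1.$$
Integration by parts in $s$ gives
$$\int\Sigma:\Lambda\mathcal H(U)=0,\qquad\mathfrak r(U,\Lambda U)=O(\varepsilon)\mathcal E,$$
$$\int\dot p\,\vartheta\Lambda\vartheta=-\tfrac12\int s\dot p'\vartheta^2,\qquad-\int\dot u\cdot\dot v_4=\|\dot\rho\|^2+O(\varepsilon)\mathcal E.$$
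With (4.8)–(4.10), we obtain
$$\mathfrak a(u,v_4)=B\|\vartheta'\|^2+\|\dot\rho\|^2+O(\eta)\mathcal E.$$
By (4.6) and (4.7), this implies $\|\dot u\|^2\le C\eta\mathcal E$. Finally, (4.5) with $u^*=v_5$, Lemma A.1 and (4.9) give $c\|U\|^2\le\|\dot u\|^2+C\varepsilon\mathcal E$. Hence $\mathcal E\le C\eta\mathcal E$, and $\mathcal E=0$ if $\varepsilon_0$ is small. ∎

We now fix $\varepsilon=\varepsilon(W,S)$ so small that Proposition 4.1 and Lemma A.2 apply. Regard $I_4^2\times S$ as a subset of $\mathcal M:=(\mathbb R/10\mathbb Z)^2\times S$, and let $\|\cdot\|_k$ be the norm of $H^k(\mathcal M)$. For a pair $\mathbf f$ of interior and lateral boundary data, $|\mathbf f|_k$ is the $H^k$ norm of the first component plus the $H^{k+1}$ norm of the second.

We write $X\lesssim Y$ if $X\le h^{-d}Y$ for small $h$, with an *absolute* exponent $d$. The threshold for $h$ may depend on the profile and on $N$, but $d$ does not.

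**Proposition 4.2.** *There is an absolute constant $d_0$ with the following property. Let $w$ be smooth with $\|w\|_8\le h^{d_0}$, and let $\mathbf f$ be data on $I_1^2\times S$ with $|\mathbf f|_{72}<\infty$. Then there is $v\in H^{72}(\mathcal M)$ with $D\mathcal N(y_a+w)v=\mathbf f$ for $(t,s)\in I_1^2$, and*
$$\|v\|_0\lesssim|\mathbf f|_0,\qquad\|v\|_{72}\lesssim|\mathbf f|_{72}+\|w\|_{77}|\mathbf f|_0.$$

*Proof.* Take $\chi\in C_c^\infty(I_4^2)$ with $\chi=1$ on $I_3^2$. Take also a smooth $\zeta(t,s)$ with $\zeta=0$ on $I_1^2$ and $\zeta=1$ outside $I_2^2$. On $\mathcal M$ define
$$\mathbb A_w:=\mathbb L+\chi\big(D^2W(\nabla_h(y_a+w))-\mathbb L\big),$$
$$\mathfrak l_w(u,v):=\int h^{-2}\mathbb A_w[\nabla_hu,\nabla_hv]+(u+\dot u)\cdot(v-\dot v).$$
On $I_3^2$, this is the linearized operator conjugated by $e^t$. We have $\|\mathbb A_w-\mathbb L\|_{C^1}\le C\varepsilon$ and $\|\mathbb A_w\|_{C^{73}}\lesssim1+\|w\|_{77}$. By Lemma A.2, the identity
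$$\mathfrak l_w(\mathcal K_wg,v)=h^{-4}\int(g-\mathcal K_wg)\cdot v\qquad\text{for all }v\in H^1(\mathcal M)$$
defines an operator $\mathcal K_w$ on $L^2$. Both $\mathcal K_w$ and its adjoint gain one derivative.

*Step 1: the dual estimate.* We claim that for all $g\in L^2(\mathcal M)$,
$$\|g\|_0\lesssim\delta:=\|g-\mathcal K_w^*g\|_0+\|\zeta g\|_{(H^{72})^*}. \tag{4.11}$$
First let $w=0$, and put $u:=(\mathcal K_0^*)^{72}g$. Then $\|u\|_{72}\lesssim\|g\|_0$ and, by telescoping, $\|u-g\|_0\lesssim\delta$. Therefore
$$\|\zeta u\|_0^2\le\|\zeta u\|_{(H^{72})^*}\|\zeta u\|_{72}\lesssim\delta\|g\|_0,$$
and interpolation between $L^2$ and $H^8$ gives $\|\zeta u\|_4\lesssim\delta^{1/4}\|g\|_0^{3/4}$. Furthermore,
$$\mathfrak l_0(v,u)=h^{-4}\int v\cdot(\mathcal K_0^*)^{71}(g-\mathcal K_0^*g),$$
and the function multiplying $v$ has $H^3$ norm $\lesssim\delta$.

For $\tilde u:=e^{-t}(1-\zeta)u$ we have $\mathfrak a(\tilde u,v)=\mathfrak l_0(e^{-t}\chi v,u-\zeta u)$. Hence $[\tilde u]\lesssim\delta+\|\zeta u\|_4$. Proposition 4.1 now yields
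$$\|g\|_0\le\|g-u\|_0+\|\zeta u\|_0+\|(1-\zeta)u\|_0\lesssim\delta+\delta^{1/4}\|g\|_0^{3/4}.$$
This proves (4.11) for $w=0$. For general $w$, note that
$$\int(\mathcal K_w-\mathcal K_0)g_1\cdot g_2=-h^2\int(\mathbb A_w-\mathbb A_0)[\nabla_h\mathcal K_wg_1,\nabla_h\mathcal K_0^*g_2].$$
So $\|\mathcal K_w-\mathcal K_0\|_{L^2\to L^2}\lesssim\|w\|_8$, and this error is absorbed if $d_0$ is large.

*Step 2: construction of $v$.* Extend $e^{-t}\mathbf f$ to $\mathcal M$ by an extension operator in $(t,s)$ that is bounded in all the norms $|\cdot|_k$. Let $u_0$ be the solution given by Lemma A.2 for these data. By (4.11) and the Hahn–Banach theorem, there are $g_1\in L^2$ and $g_2\in H^{72}$ with
$$g_1-\mathcal K_wg_1+\zeta g_2=h^{-4}u_0,\qquad\|g_1\|_0+\|g_2\|_{72}\lesssim\|u_0\|_0\lesssim|\mathbf f|_0.$$
For $1\le k\le72$, this equation and Lemma A.2 give
$$\|g_1\|_k\lesssim\|g_1\|_{k-1}+|\mathbf f|_{72}+\|w\|_{77}|\mathbf f|_0.$$
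We iterate this inequality up to $k=72$.

For $u:=u_0+h^4\mathcal K_wg_1$, the functional $\mathfrak l_w(u,\cdot)$ is given by the extended data together with the interior term
$$-h^{-4}u_0+g_1-\mathcal K_wg_1=-\zeta g_2.$$
This term vanishes on $I_1^2$. So $v:=\chi e^tu$ has the required properties. ∎

*Proof of Theorem 2.3.*

*Step 1: from a profile to exact solutions.* Let $\mathcal F(w)$ be the restriction of $\mathcal N(y_a+w)$ to $(t,s)\in I_1^2$. Let $\mathcal S_\lambda$, $\lambda\ge1$, be standard smoothing operators on $\mathcal M$ that preserve symmetry.

Choose an absolute $d\ge\max(d_0,3)$ so large that $A:=h^{-d}$ bounds the constants in Proposition 4.2 and in the following inequalities, valid for $\|w\|_8\le A^{-1}$:
$$|\mathcal F(w)|_{72}\le A(1+\|w\|_{77}),\qquad|D\mathcal F(w)v|_5\le A\|v\|_8,$$
$$|\mathcal F(w+v)-\mathcal F(w)-D\mathcal F(w)v|_5\le A\|v\|_8^2\quad\text{if }\|v\|_8\le A^{-1},$$
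$$\|\mathcal S_\lambda v\|_8\le A\lambda^8\|v\|_0,\quad\|\mathcal S_\lambda v\|_{77}\le A\lambda^5\|v\|_{72},\quad\|v-\mathcal S_\lambda v\|_8\le A\lambda^{-64}\|v\|_{72}.$$
The first three are Moser's inequalities for compositions. They use only $\|y_a\|_{C^{100}}\le h^{-101}$, so $d$ is independent of $N$. Fix $N:=204d+100$, and take $K$ from Proposition 3.3.

Put $w_0:=0$, $\lambda_0:=A^6$ and $\lambda_{j+1}:=\lambda_j^{3/2}$. Let $v_j$ be the solution of $D\mathcal F(w_j)v_j=-\mathcal F(w_j)$ from Proposition 4.2, and set $w_{j+1}:=w_j+\mathcal S_{\lambda_j}v_j$. We claim that
$$r_j:=|\mathcal F(w_j)|_5\le\lambda_j^{-34},\qquad b_j:=1+\|w_j\|_{77}\le\lambda_j^{12},\qquad\|w_j\|_8\le A^{-1}.$$
For $j=0$ this follows from Proposition 3.3(c). Suppose that it holds up to $j$. Then $\|v_j\|_0\le Ar_j$ and $\|v_j\|_{72}\le2A^2b_j$. Hence $\|w_{j+1}-w_j\|_8\le\lambda_j^{-25}$, and these increments sum to less than $A^{-1}$. Moreover,
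$$b_{j+1}\le(1+2A^3\lambda_j^5)b_j\le\lambda_j^{18},\qquad r_{j+1}\le A^5\lambda_j^{16}r_j^2+2A^4\lambda_j^{-64}b_j\le\lambda_j^{-51}.$$
This closes the induction.

Thus $w_j\to w$ in $H^8\subset C^3$, with $\mathcal F(w)=0$ and $\|w\|_{C^3}\le Ch^3$. The map $y_a+w$ solves (2.2) with $f=0$ on $\bar I_1^2\times\bar S$. By Proposition 3.3(a) and (b), it satisfies the conclusions of the theorem for the motion of the profile, with a constant $C$ that depends only on $W$ and $S$.

*Step 2: general motions.* After a rotation we may assume that $\phi(0,0)=0$. Choose $\ell$ by Lemma 3.2, together with $(K,\varepsilon)$-profiles whose motions converge to $\gamma_\ell$. Step 1 applies to the $j$-th profile for all $h$ below some $h_j$, on the same domain and with the same $C$. Letting $j=j(h)$ tend to infinity slowly enough, we obtain solutions that converge to $\gamma_\ell$.

Finally, if $y$ solves (2.2) with $f=0$ and thickness $h$, then $\ell\,y(t/\ell^2,s/\ell,x_2,x_3)$ solves it with thickness $\ell h$ and has the same scaled gradient. This proves the theorem with $T=\ell^2$ and $L=\ell$. The last assertion holds because $\ell$ depends only on $\kappa_0$ and on bounds for finitely many derivatives of $\gamma$. ∎

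## Appendix A. Auxiliary results

**Lemma A.1.** *For $h\le1$ and $u\in H^1(\mathcal M)$,*
$$\|\nabla_hu\|\le C\big(\|\operatorname{sym}\nabla_hu\|+h^{-1}\|u\|\big).$$
*If $U=(\vartheta,\sigma,b)$ is a triple supported in $I_3^2$, with $\sigma_3=0$, $b$ symmetric, $\int_Sb=0$ and $\int_Sx_2b_1=0$, then $\|U\|\le C\|\operatorname{sym}\mathcal H(U)\|$.*

*Proof.* Substitute $s=h\xi$, and cover the rod by cells of unit length in $\xi$. The first claim is Korn's second inequality on each cell.

For the second claim, put $u_0:=\rho_0+h^{-1}\vartheta J\bar x+b$, where $\partial_\xi\rho_0=h^{-1}\vartheta e_2+\sigma$. In the variables $(\xi,x_2,x_3)$ we have $\operatorname{sym}\nabla u_0=\operatorname{sym}\mathcal H(U)$. On a cell, $(\vartheta',\sigma,hb',\nabla_Sb)\in L^2$ is a bounded linear function of $u_0\in H^1$. This function is independent of $h$ and vanishes on symmetric infinitesimal rigid motions. By Korn's inequality it is bounded by $C\|\operatorname{sym}\nabla u_0\|_{L^2}$. Summing over the cells and applying Poincaré's inequality to $\vartheta$ and $b$ completes the proof. ∎

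**Lemma A.2.** *There is $\varepsilon_1(W,S)>0$ such that the following holds. Let $\mathbb A\in C^{73}(\overline{\mathcal M})$ be a field of symmetric bilinear forms with $\|\mathbb A-\mathbb L\|_{C^1}\le\varepsilon_1$, and let*
$$\mathfrak p(u,v):=\int h^{-2}\mathbb A[\nabla_hu,\nabla_hv]+(u+\dot u)\cdot(v-\dot v)+h^{-4}u\cdot v.$$
*For $\mathbf f=(f_1,f_2)$ there is a unique $u\in H^1(\mathcal M)$ with $\mathfrak p(u,v)=\int f_1\cdot v+\int_{\partial\mathcal M}f_2\cdot v$ for all $v\in H^1(\mathcal M)$. It satisfies*
$$\|u\|_{k+1}\lesssim|\mathbf f|_k+\|\mathbb A\|_{C^{k+1}}|\mathbf f|_0\qquad(0\le k\le72).$$
*The same holds for the adjoint problem.*

*Proof.* Let $u$ be a trigonometric polynomial in $(t,s)$ with values in $H^1(S)$. By Lemma A.1,
$$\begin{aligned}\mathfrak p(u,u+\dot u)&=\int h^{-2}(\mathbb A-\tfrac12\dot{\mathbb A})[\nabla_hu,\nabla_hu]+|u+\dot u|^2+h^{-4}|u|^2\\&\ge c\big(h^{-2}\|\nabla_hu\|^2+\|u\|_1^2\big).\end{aligned}$$
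The operator $1+\partial_t$ is invertible on the polynomials of a given degree. So the Lax–Milgram lemma provides Galerkin solutions. Moving $\partial_t$ onto $f_2$ in the boundary term, we find that they satisfy $\|u\|_1\lesssim|\mathbf f|_0$.

Next, test with $(-1)^{|\alpha|}(1+\partial_t)\partial^{2\alpha}u$, where $\partial^\alpha$ is a derivative in $(t,s)$ of order at most $k$. In the commutator term we integrate $1+\partial_t$ by parts. Leibniz' rule and interpolation give
$$\big\|(1-\partial_t)[\partial^\alpha,\mathbb A]\nabla_hu\big\|\le C\varepsilon_1\sum_{|\beta|\le k}\|\partial^\beta\nabla_hu\|+C\|\mathbb A\|_{C^{k+1}}\|\nabla_hu\|.$$
For small $\varepsilon_1$ the first term is absorbed. This proves the asserted bound for $\sum_{|\alpha|\le k}\|\partial^\alpha u\|_1$, and we pass to the limit in the Galerkin scheme.

On each cross section, $u$ solves an elliptic Neumann problem that is $C^1$-close to the one for $\operatorname{div}_S\mathbb L(0|\nabla_S\,\cdot)$. Every other second-order term in the equation, and every other first-order term in the boundary condition, contains a $(t,s)$-derivative. Elliptic regularity on $S$ therefore bounds the derivatives of total order $k+1$, by induction on the number of derivatives in $(x_2,x_3)$. The commutators that arise are $\lesssim\|u\|_k+\|\mathbb A\|_{C^{k+1}}\|u\|_1$. An induction on $k$ completes the estimate.

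The adjoint problem is treated by reversing time, and its solvability gives uniqueness. ∎

By uniqueness, the solution in Lemma A.2 is symmetric whenever the coefficients and data respect the reflection $M$.
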